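\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\mV}{{\mathcal V}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\mN}{{\mathcal N}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Qp}{\boldsymbol{p}}
\newcommand{\hq}{\hat{q}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Euler}{\operatorname{Euler}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\virt}{{\rm virt}}
\newcommand{\can}{{\rm can}}
\newcommand{\ov}[1]{\overline{#1}}
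\newcommand{\pairV}[2]{\langle #1,#2\rangle^{\mathcal V}}

\begin{document}

\title[Equivariant Floer cohomology and quantum $D$-modules]
{Equivariant Floer Cohomology and Quantum $D$-modules: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iritani constructed the equivariant Floer cohomology of a toric complete
intersection and proved that, in the nef case, it is isomorphic to the
quantum $D$-module. His proof quotes Givental's mirror theorem.
We give a short proof of the whole result, including the mirror theorem.
One family of Picard--Fuchs relations does most of the work.
It shows that Floer cohomology is a free module, and it confines the poles of
the lowest-order difference between the $I$-function and the transformed
$J$-function so tightly that a single multiple cover of an invariant curve
rules out that difference.
\end{abstract}

\maketitle

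\section{Introduction}

Givental \cite{givental-hg} predicted that the quantum $D$-module of a
symplectic manifold is the $S^1$-equivariant Floer cohomology of the universal
cover of its loop space. Iritani \cite{iritani} made this precise for a pair
$(X,\mV)$ consisting of a toric manifold and a sum of nef line bundles.
He built a module $FH^*_{T^2}$ from semi-infinite classes on the space of
polynomial loops. His main theorem \cite[Theorem 4.10]{iritani} says that this
module is an abstract quantum $D$-module, that its localization map and
intersection pairing agree with the abstract ones, and that it is isomorphic to
the quantum $D$-module of $(X,\mV)$ when $c_1(X)-c_1(\mV)$ is nef.

The deepest ingredient in that proof is the mirror theorem, which is quoted
there. Givental's proof of the mirror theorem
\cite{givental-equiv,givental-toric} derives a recursion from localization and
a polynomiality property from the graph space, and checks that both survive
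mirror transformations. Lian, Liu and Yau \cite{lly} obtain Euler data by
collapsing the graph space onto the linear sigma model, and compare Euler data
at multiple covers. Later approaches use the boundary of the graph space
\cite{bertram}, relative invariants \cite{gathmann}, the Lagrangian cone
\cite{coates-givental,brown,ccit}, or quasimap wall-crossing \cite{ck,wang}.
For $\mV=0$, the most economical proof we know is Iritani's
\cite{iritani-shift}. It constructs shift operators on big quantum cohomology,
analyzes them by localization on $X$-bundles over $\Proj^1$, and integrates the
resulting vector fields. The bundle $\mV$ can then be added by the quantum
Lefschetz theorem \cite{coates-givental}.

The proof given here uses no auxiliary target space, no localization recursion
and no big quantum cohomology, and it treats all $\mV$ at once.
Let $I$ be the hypergeometric series and let $J'$ be the $J$-function after the
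mirror transformation, so that $J'-I=O(\hbar^{-2})$. Suppose that
$\epsilon_dq^d$ is a lowest-order term of $J'-I$. A Picard--Fuchs operator kills
$I$ and sends $J'$ to an element of the quantum $D$-module, whose lowest-order
terms are polynomial in $\hbar$. This gives explicit denominators for
$\epsilon_d$ at each torus fixed point. They allow at most a simple pole at
$\hbar=0$, and they allow another pole only if $d$ is $k$ times the class of an
invariant curve. On the Gromov--Witten side such a pole comes from one stable
map, the $k$-fold cover of that curve, and its residue equals that of $I$.
So $\hbar\epsilon_d$ is a polynomial vanishing at infinity, and $\epsilon_d=0$.
The same Picard--Fuchs relations also show directly that $FH^*_{T^2}$ is free,
which \cite{iritani} deduces from the non-degeneracy of the pairing.

As far as we know, this use of the Picard--Fuchs relations in place of the graph
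space is new. The other ideas have known sources. Looking at a lowest-order
difference is the method of the uniqueness lemmas in
\cite{givental-equiv,lly}. The residue of a single cover is the linking value of
\cite{lly}, computed as in \cite{kontsevich}; theirs is the closest earlier
argument. The relations are the $D$-module form of Batyrev's \cite{batyrev}, and
Mann and Mignon \cite{mann-mignon} use such relations to find the rank of a GKZ
module. Our description of the canonical frame is a linear form of the Birkhoff
factorization in \cite{barannikov,guest,coates-givental}. The pairing is computed
by localization, as in \cite{iritani}.

From \cite{iritani} we take only definitions. The results we assume are
elementary toric geometry, the string, divisor and topological recursion
relations, and the ordinary and virtual localization formulas.

In Section 2 we set up the quantum $D$-module and its fundamental solution.
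Section 3 treats abstract quantum $D$-modules and canonical frames.
Section 4 contains the Floer theory, the mirror theorem
(Theorem \ref{thm:mirror}) and the main result (Theorem \ref{thm:main}).
Section 5 follows the argument through two examples.

All series in $q$ are formal. For the comparison with big quantum cohomology
when the first Chern class is not nef, see \cite{iritani-gen}.

\section{Quantum $D$-modules and the Fundamental Solution}
\label{sect:qdm}

Let $X$ be a smooth projective toric variety and let
$\mV=\mV_1\oplus\dots\oplus\mV_l$, $l\ge0$, be a sum of nef line bundles.
A circle rotates the fibers of $\mV$. We sign its parameter $\lambda$ so that
$\mV_s$ has equivariant Chern class $v_s=c_1(\mV_s)-\lambda$.
This section applies to both of the settings
\[
H=H^*(X)[\lambda],\ R=\C[\lambda]
\qquad\text{and}\qquad
H=H^*_\T(X)[\lambda],\ R=\C[\lambda,\mu_1,\dots,\mu_N],
\]
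where $\T$ is the torus of Section \ref{subsect:toric}.
In each case $H$ is free over $R$. The second setting is auxiliary, and it
reduces to the first at $\mu=0$.

Fix a $\Z$-basis $p_1,\dots,p_r$ of $H^2(X,\Z)$ consisting of nef classes.
For $d\in H_2(X,\Z)$ put $d_a=p_a\cdot d$ and $q^d=\prod_a(q^a)^{d_a}$.
We call $|d|=\sum_ad_a$ the {\bf order} of $q^d$. The class of a non-constant
curve lies in $\Z_{\ge0}^r\setminus\{0\}$. Put
$c_1(X/\mV)=c_1(X)-c_1(\mV)$, $\deg q^d=2c_1(X/\mV)\cdot d$ and
$\deg\hbar=2$. Write $\fm=(q^1,\dots,q^r)$ and
$\theta_a=q^a\,\partial/\partial q^a$.

On $\ov{M}_{0,m}(X,d)$, let $\mV_d$ be the bundle with fiber
$H^0(C,\phi^*\mV)$ at a stable map $\phi\colon C\to X$, and let $\mV'_d$ be the
subbundle of sections vanishing at the first marked point. The correlators
$\langle\cdots\rangle_d$ are integrals against
$\Euler(\mV_d)\cap[\ov{M}_{0,m}(X,d)]^\virt$. The pairing
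$\pairV{\alpha}{\beta}=\int_X\alpha\beta\prod_sv_s$ is non-degenerate over
$\Frac R$. The small quantum product and the {\bf fundamental solution} are
\begin{align*}
\alpha*\beta&=\sum_d q^d\,\ev_{1*}\Bigl(\ev_2^*\alpha\,\ev_3^*\beta\,
 \Euler(\mV'_d)\cap[\ov{M}_{0,3}(X,d)]^\virt\Bigr),\\
M(\alpha)&=\alpha+\sum_{d\ne0}q^d\,\ev_{1*}\Bigl(
 \frac{\ev_2^*\alpha\,\Euler(\mV'_d)}{\hbar-\psi}
 \cap[\ov{M}_{0,2}(X,d)]^\virt\Bigr).
\end{align*}
Here $\psi$ is the cotangent class at the first marked point, and fractions are
expanded in $\hbar^{-1}$.

Let $D=R[\hbar][\![q]\!][\Qp_1,\dots,\Qp_r]$, with $[\Qp_a,\Qp_b]=0$ and
$[\Qp_a,f]=\hbar\theta_af$. It acts on
\begin{alignat*}{2}
E&=H[\hbar][\![q]\!] &\quad&\text{by }\ \Qp_a\mapsto\nabla_a=\hbar\theta_a+p_a*,\\
\mH&=H(\!(\hbar^{-1})\!)[\![q]\!] &\quad&\text{by }\
 \Qp_a\mapsto\partial_a=\hbar\theta_a+p_a\cup.
\end{alignat*}
The module $E$ is the {\bf quantum $D$-module} of $(X,\mV)$. We regard $M$ as an
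$R[\hbar][\![q]\!]$-linear map $E\to\mH$. The next lemma is standard
\cite{givental-equiv,pandharipande}.

\begin{lemma}
\label{lem:M}
We have $\partial_aM=M\nabla_a$. The series $J=M(1)=\sum_dJ_dq^d$ has $J_0=1$ and
\begin{equation}
\label{eq:J}
J_d=\ev_{1*}\Bigl(\frac{\Euler(\mV'_d)}{\hbar(\hbar-\psi)}
 \cap[\ov{M}_{0,1}(X,d)]^\virt\Bigr)=O(\hbar^{-2})\qquad(d\neq0).
\end{equation}
\end{lemma}

\begin{proof}
The correlators satisfy the string, divisor and topological recursion relations,
the last with respect to $\pairV{\cdot}{\cdot}$; see
\cite[Sections 1.2, 2.1]{pandharipande} and \cite{coates-givental}.
For $\alpha,\gamma\in H$ and $d\ne0$, the divisor equation reads
\[
\Bigl\langle\frac{\hbar\gamma}{\hbar-\psi},p_a,\alpha\Bigr\rangle_d
=\Bigl\langle\frac{(\hbar d_a+p_a)\gamma}{\hbar-\psi},\alpha\Bigr\rangle_d .
\]
Hence
$\sum_dq^d\langle\frac{\hbar\gamma}{\hbar-\psi},p_a,\alpha\rangle_d
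=\pairV{\gamma}{\partial_aM\alpha}$.
Now write $\frac{\hbar}{\hbar-\psi}=1+\frac{\psi}{\hbar-\psi}$ and apply the
topological recursion relation to the second term. The same sum becomes
\[
\pairV{\gamma}{p_a*\alpha}
+\sum_{d\ne0}q^d\Bigl\langle\frac{\gamma}{\hbar-\psi},p_a*\alpha\Bigr\rangle_d
=\pairV{\gamma}{M(p_a*\alpha)}.
\]
This proves the first claim on $H$, and the Leibniz rule extends it to $E$.
Formula \eqref{eq:J} is the string equation.
\end{proof}

A {\bf mirror transformation} is given by series
$\delta^1,\dots,\delta^r\in\C[\![q]\!]$ and $F\in R[\![q]\!]$ that vanish at
$q=0$. Put $\hq^a=q^ae^{\delta^a}$. Let $\hat\theta_a$ and $\hat\nabla_a$ be the
operators $\theta_a$ and $\nabla_a$ formed with $\hq$ in place of $q$.
They act on $E$, because $\C[\![\hq]\!]=\C[\![q]\!]$. Define
\[
\hat M=e^{\tau/\hbar}M(\hq)\colon E\to\mH,\qquad \tau=F+\sum_a\delta^ap_a .
\]

\begin{lemma}
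\label{lem:lattice}
The map $\hat M$ is injective and satisfies
\begin{equation}
\label{eq:hatM}
\partial_a\hat M
=\hat M\Bigl(\theta_aF+\sum_b(\theta_a\log\hq^b)\hat\nabla_b\Bigr).
\end{equation}
In particular $\mE=\hat M(E)$ is a $D$-submodule of $\mH$.
If $x\in\mE$ has no terms of order less than $m$, then its coefficients of order
$m$ are polynomial in $\hbar$.
\end{lemma}

\begin{proof}
By the chain rule,
\[
e^{-\tau/\hbar}\,\partial_a\,e^{\tau/\hbar}
=\theta_aF+\sum_b(\theta_a\log\hq^b)(\hbar\hat\theta_b+p_b).
\]
So \eqref{eq:hatM} follows from Lemma \ref{lem:M}.
Since $\hat M\equiv\id$ modulo $\fm$, an element $y\in E$ and its image
$\hat M(y)$ have the same lowest-order terms. This gives the other claims.
\end{proof}

\section{Abstract Quantum $D$-modules}
\label{sect:abstract}

In this section $H=H^*(X)[\lambda]$ and $R=\C[\lambda]$.

\subsection{Definitions and Notation}

We recall the notions of \cite[Section 3]{iritani}, with $\lambda$ adjoined to
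the ground ring.

\begin{definition}
Let $\mN$ be a $D$-module. Put $\mN_0=\mN/\fm\mN$ (the {\bf zero fiber}) and
$V=\mN_0/\hbar\mN_0$. A {\bf frame} is an $R[\hbar][\![q]\!]$-linear isomorphism
$\Phi\colon V[\hbar][\![q]\!]\to\mN$ which lifts $\id_V$ and whose reduction
$\Phi_0\colon V[\hbar]\to\mN_0$ commutes with every $\Qp_a$.
The module $\mN$ with a base point $e_0\in V$ is an
{\bf abstract quantum $D$-module} if $V$ is free of finite rank over $R$,
a frame exists, and $e_0,\Qp_1e_0,\dots,\Qp_re_0$ are linearly independent.
\end{definition}

We only need the case where $V=H$ and $\Qp_a$ acts on $V$ as $p_a\cup$.
A frame has connection matrices $\Omega_a$, given by
$\Qp_a\Phi(\alpha)=\Phi(\Omega_a\alpha)$ for $\alpha\in H$.
It is {\bf canonical} if they do not involve $\hbar$.
Let $S\in\End(H)(\!(\hbar^{-1})\!)[\![q]\!]$ solve
\begin{equation}
\label{eq:S}
\hbar\theta_aS+\Omega_aS-Sp_a=0,\qquad S|_{q=0}=\id .
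\end{equation}
The {\bf abstract localization map} and the {\bf abstract pairing} are
\[
\Xi^{\rm abs}=S^{-1}\Phi^{-1},\qquad
(\ov{x},y)^{\rm abs}=\pairV{\ov{\Xi^{\rm abs}(x)}}{\Xi^{\rm abs}(y)}.
\]
A bar always denotes the change $\hbar\mapsto-\hbar$.

A mirror transformation defines elements
\begin{equation}
\label{eq:coordinates}
\hq^a=q^ae^{\delta^a},\qquad
\hat{\Qp}_a=\sum_b(\hat\theta_a\log q^b)\Qp_b-\hat\theta_aF
\end{equation}
of $D$. By the chain rule they obey the same commutation relations as
$(q,\Qp)$. They are {\bf generalized coordinates} in the sense of
\cite{iritani}. Since $\delta^a(0)=0$, they have the same
{\bf normalization vector} $\sum_a(\partial/\partial q^a)_0$.
An isomorphism of abstract quantum $D$-modules may involve such a change of
coordinates.

\subsection{Canonical Frame}

All of this structure can be read off from a $D$-linear map to $\mH$.

\begin{proposition}
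\label{prop:abstract}
Let $\Xi\colon\mN\to\mH$ be a map of $D$-modules, and let
$\Phi\colon H[\hbar][\![q]\!]\to\mN$ be an $R[\hbar][\![q]\!]$-linear
isomorphism such that $\Xi\Phi\equiv\id$ modulo $\fm$. Then:
\begin{enumerate}
\item $\mN$ is an abstract quantum $D$-module with $V=H$, $e_0=1$ and frame
$\Phi$.
\item Equation \eqref{eq:S} has a unique solution, and $\Xi^{\rm abs}=\Xi$.
\item Exactly one canonical frame $\Phi_\can$ induces $\Phi_0$.
It is characterized by $\Xi\Phi_\can=\id+O(\hbar^{-1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Regard $G=\Xi\Phi$ as a matrix. The $D$-linearity of $\Xi$ gives
\begin{equation}
\label{eq:G}
\hbar\theta_aG+p_aG=G\Omega_a,\qquad G|_{q=0}=\id .
\end{equation}
At $q=0$ this says $\Omega_a|_{q=0}=p_a$, which proves (1).

Equation \eqref{eq:G} is equivalent to \eqref{eq:S} for $S=G^{-1}$.
Its $q^d$-coefficient is
\begin{equation}
\label{eq:Gd}
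(\hbar d_a+\ad p_a)G_d=\sum_{|e|<|d|}G_e\,\Omega_{a,d-e}.
\end{equation}
For $d\ne0$, choose $a$ with $d_a\ne0$. Since $\ad p_a$ is nilpotent, the
operator on the left has an inverse, and this inverse is $O(\hbar^{-1})$.
So the solution is unique, which proves (2).

The same equations hold for every frame inducing $\Phi_0$. If such a frame is
canonical, \eqref{eq:Gd} gives $G=\id+O(\hbar^{-1})$ by induction. Conversely, if
$G=\id+O(\hbar^{-1})$, then by \eqref{eq:G} no positive power of $\hbar$ occurs in
$\Omega_a$, and the frame is canonical.
Let $\Xi_+\colon\mN\to H[\hbar][\![q]\!]$ be $\Xi$ with the negative powers of
$\hbar$ deleted. The map $\Xi_+\Phi$ is $R[\![q]\!]$-linear and is the identity
modulo $\fm$, so $\Xi_+$ is bijective. The characterization therefore forces
$\Phi_\can(\alpha)=\Xi_+^{-1}(\alpha)$ for $\alpha\in H$. The
$R[\hbar][\![q]\!]$-linear map defined by this formula agrees with $\Phi$ modulo
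$\fm$, so it is a frame inducing $\Phi_0$.
\end{proof}

\section{Equivariant Floer Theory}
\label{sect:floer}

\subsection{Toric Manifolds}
\label{subsect:toric}

Let $x_1,\dots,x_N$ be the primitive generators of the rays in the fan of $X$.
Let $Z_i$ be the corresponding divisors and $u_i$ their classes.
We identify a cone with a subset of $\{1,\dots,N\}$, and call any other subset a
{\bf non-face}.

The variety $X$ is the quotient of an open subset of $\C^N$ by a subtorus $K$ of
$\T=(\C^*)^N$. Every line bundle comes from a character of $K$, and so carries a
$\T$-action. We lift $p_a$ and $v_s$ in this way, and we lift $u_i$ to the
equivariant class of $Z_i$. For a suitable basis $\mu_1,\dots,\mu_N$ of
$H^2_\T({\rm pt})$,
\[
u_i=u_i(p)=\sum_am_i^ap_a-\mu_i,\qquad v_s=v_s(p)=\sum_al_s^ap_a-\lambda .
\]
We use the following standard facts \cite{cls}.
\begin{enumerate}
\item[(T1)] For a non-face $B$, the product $\prod_{i\in B}u_i$ vanishes, also
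equivariantly. The ring $H^*(X)$ is the quotient of $\C[p]$ by these products.
\item[(T2)] The map $d\mapsto(u_i\cdot d)_i$ identifies $H_2(X,\Z)$ with the
lattice of linear relations among the $x_i$. For a maximal cone $\sigma$, the
classes $u_i$ with $i\notin\sigma$ form a basis of $H^2(X,\Z)$, and nef classes
have non-negative coordinates in this basis.
\item[(T3)] The $\T$-fixed points correspond to the maximal cones $\sigma$, and an
equivariant class is determined by its restrictions to them. We have
$u_i|_\sigma=0$ for $i\notin\sigma$. The classes $u_j|_\sigma$ with $j\in\sigma$
are the tangent weights at $\sigma$, and they are linearly independent.
\item[(T4)] For $j\in\sigma$, there is exactly one $j'\notin\sigma$ such that
$(\sigma\setminus\{j\})\cup\{j'\}$ is a cone. The invariant curves through
$\sigma$ are $C_{\sigma,j}=\bigcap_{i\in\sigma\setminus\{j\}}Z_i$.
This curve has tangent weight $u_j|_\sigma$ at $\sigma$. It has degree $1$ on
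$u_j$ and $u_{j'}$, and degree $0$ on $u_i$ for $i\notin\sigma\cup\{j'\}$.
\end{enumerate}
Call $d\in H_2(X,\Z)$ {\bf non-negative} if it pairs non-negatively with every nef
class. Such a $d$ lies in $\Z_{\ge0}^r$ and has $v_s\cdot d\ge0$ for all $s$.
By (T2), $d$ is non-negative whenever $\{i: u_i\cdot d<0\}$ is a cone.

\subsection{Floer Cohomology and its Frame}

We recall the construction in \cite[Section 4]{iritani}, where $\mu=0$.
Givental's model $L$ is the quotient by $K$ of the set of tuples
$(\gamma_1,\dots,\gamma_N)\in\C[\zeta,\zeta^{-1}]^N$ for which
$\{i:\gamma_i=0\}$ is a cone. The torus $T^2$ rotates the loops, with parameter
$\hbar$, and the fibers of $\mV$. The cohomology $H^*_{T^2}(L)$ is
$R[\hbar][P_1,\dots,P_r]$. The fixed components are the copies
$X_d=\{[(z_i\zeta^{u_i\cdot d})_i]\}$ of $X$, for $d\in H_2(X,\Z)$.
Restriction to $X_d$ is the substitution $P=p+\hbar d$, which we denote by $|_d$.

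Put $U_{i,\nu}=u_i(P)-\nu\hbar$ and $V_{s,\nu}=v_s(P)-\nu\hbar$. The first is the
class of the locus where the $\zeta^\nu$-coefficient of $\gamma_i$ vanishes.
Semi-infinite cohomology is spanned over $R[\hbar][P]$ by the infinite products
\[
\Delta_d=\prod_i\prod_{\nu<u_i\cdot d}U_{i,\nu}\
 \prod_s\prod_{\nu\ge v_s\cdot d}V_{s,\nu},\qquad \Delta=\Delta_0 .
\]
These are defined through an inductive limit of free rank one
$R[\hbar][P]$-modules along multiplications by such factors. The limit embeds in
$\Frac(R[\hbar][P])\,\Delta$, and there $\Delta_e/\Delta_d$ is the rational
function obtained by cancelling common factors. The covering transformations act
by
\[
q^d\cdot f(P)\Delta_e=f(P-\hbar d)\Delta_{d+e},
\]
and $\Qp_a$ acts as multiplication by $P_a$. Thus $(q,\Qp)$ are the coordinates
written $(Q^*,P)$ in \cite{iritani}. The {\bf equivariant Floer cohomology} is
the $D$-module
\[
FH^*_{T^2}=\varprojlim_m H_+/\fm^mH_+,\qquad
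H_+=\sum_{e\in\Z_{\ge0}^r}R[\hbar][P]\,\Delta_e .
\]

We use the convention $\prod_{\nu=1}^mc_\nu=\prod_{\nu=m+1}^0c_\nu^{-1}$ for
$m<0$, and set
\begin{equation}
\label{eq:I}
I_d=\frac{\Delta}{\Delta_d}\Big|_d
=\frac{\prod_s\prod_{\nu=1}^{v_s\cdot d}(v_s+\nu\hbar)}
      {\prod_i\prod_{\nu=1}^{u_i\cdot d}(u_i+\nu\hbar)},
\qquad I=\sum_dI_dq^d .
\end{equation}
The factors that are actually inverted have the form $u_i+\nu\hbar$ with $\nu>0$
or $v_s+\nu\hbar$. They are units in $H\otimes_R\Frac(R[\hbar])$, so the
substitution makes sense. Each $u_i$ with $u_i\cdot d<0$ is a factor of $I_d$.
By (T1), $I_d=0$ unless $d$ is non-negative, and in that case no
$v_s+\nu\hbar$ is inverted. Hence $I\in\mH$.

The {\bf localization map} is
$\Xi(\alpha)=\sum_dq^d(\alpha/\Delta_d)|_d$. Explicitly,
\begin{equation}
\label{eq:Xi}
\Xi(f(P)\Delta_e)=\sum_df(p+\hbar d)\,I_{d-e}\,q^d=f(\partial)\,q^eI .
\end{equation}
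So $\Xi$ commutes with $q^a$ and $\Qp_a$, and it extends to a $D$-linear map
$FH^*_{T^2}\to\mH$.

Formulas \eqref{eq:I} and \eqref{eq:Xi} make sense word for word when the
parameters $\mu_i$ are kept. The next lemma holds in both settings.

\begin{lemma}[Picard--Fuchs relations]
\label{lem:PF}
For each non-face $B$, there are a non-negative class $e\ne0$ and a polynomial
$f_B\in R[\hbar][P]$ such that
\[
\prod_{i\in B}u_i(P)\,\Delta=f_B(P)\,\Delta_e .
\]
Consequently the operator
$A_B=\prod_{i\in B}u_i(\partial)-f_B(\partial)\,q^e$ annihilates $I$.
\end{lemma}

\begin{proof}
Put $b_i=1$ for $i\in B$ and $b_i=0$ otherwise. The vector $\sum b_ix_i$ lies in
some maximal cone $\sigma$. So it equals $\sum c_ix_i$, with integers $c_i\ge0$
that vanish for $i\notin\sigma$. Define $e$ by $u_i\cdot e=b_i-c_i$. This number
is non-negative for $i\notin\sigma$, so $e$ is non-negative. It equals $1$ on the
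non-empty set $B\setminus\sigma$, so $e\ne0$. Comparing factors, we can take
\[
f_B=\prod_i\prod_{\nu=b_i-c_i}^{b_i-1}U_{i,\nu}\
 \prod_s\prod_{\nu=0}^{v_s\cdot e-1}V_{s,\nu}.
\]
The last claim follows from \eqref{eq:Xi}.
\end{proof}

Return to $\mu=0$. Choose homogeneous polynomials $T_k$ such that the classes
$T_k(p)$ form a basis of $H^*(X)$. Define an $R[\hbar][\![q]\!]$-linear map
\[
\Phi\colon H[\hbar][\![q]\!]\to FH^*_{T^2},\qquad T_k(p)\mapsto T_k(P)\Delta .
\]

\begin{proposition}
\label{prop:frame}
The map $\Phi$ is an isomorphism, and $\Xi\Phi\equiv\id$ modulo $\fm$.
\end{proposition}

\begin{proof}
We have $\Xi\Phi(T_k(p))=T_k(\partial)I\equiv T_k(p)$ modulo $\fm$.
Hence each of the maps $H[\hbar][q]/\fm^m\to H_+/\fm^mH_+$ defining $\Phi$ is
injective. The quotient $H_+/\fm H_+$ is generated by $\Delta$ over
$R[\hbar][P]$. By Lemma \ref{lem:PF}, it is annihilated by the relations in (T1).
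So the elements $T_k(P)\Delta$ span it over $R[\hbar]$. By iteration, the maps
above are surjective for every $m$. Now pass to the limit.
\end{proof}

\subsection{Pairing}

Equivariant Floer homology is obtained by applying the bar to the previous
construction. Its generators are
\[
\ov{\Delta}_{-d}=\prod_i\prod_{\nu>u_i\cdot d}U_{i,\nu}\
 \prod_s\prod_{\nu\le v_s\cdot d}V_{s,\nu},
\]
and its localization map is given by $\ov{\Xi}(\ov{x})=\ov{\Xi(x)}$.

The intersection number of $\alpha=f_1\ov{\Delta}_{-e'}$ and $\beta=f_2\Delta_e$
is defined as follows. It is zero if $v_s\cdot e'<v_s\cdot e$ for some $s$.
Otherwise choose $e''$ with $u_i\cdot e''\ge\max(u_i\cdot e,u_i\cdot e')$ for all
$i$. Let $Y\subset L$ be the compact toric manifold on which each $\gamma_i$
involves only the powers $\zeta^\nu$ with $u_i\cdot e\le\nu\le u_i\cdot e''$.
Then
\[
\int_L\alpha\cup\beta=\int_Y\omega\ \in R[\hbar],\qquad
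\omega=f_1f_2\prod_s\prod_{\nu=v_s\cdot e}^{v_s\cdot e'}V_{s,\nu}\
 \prod_i\prod_{\nu=u_i\cdot e'+1}^{u_i\cdot e''}U_{i,\nu}.
\]
The {\bf Floer pairing} is
$(\alpha,\beta)=\sum_dq^d\int_L\alpha\cup(q^{-d}\cdot\beta)$.

\begin{proposition}
\label{prop:pairing}
We have $(\alpha,\beta)=\pairV{\ov{\Xi}(\alpha)}{\Xi(\beta)}$. In particular the
pairing is well defined, and it extends by continuity to a pairing of Floer
homology and cohomology with values in $R[\hbar][\![q]\!]$.
\end{proposition}

\begin{proof}
Since $\Xi$ commutes with $q^{-d}$, it is enough to compare the coefficients of
$q^0$. That is, we must show
\begin{equation}
\label{eq:pairing}
\int_L\alpha\cup\beta
=\sum_d\pairV{f_1|_d\,\ov{I}_{e'-d}}{f_2|_d\,I_{d-e}} .
\end{equation}
A term on the right vanishes unless both $e'-d$ and $d-e$ are non-negative.
So both sides are zero if $v_s\cdot e'<v_s\cdot e$ for some $s$.

In the other case we localize on $Y$ \cite{atiyah-bott}. The fixed component
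$Y\cap X_d$ is the transverse intersection of those divisors $Z_i\subset X_d$ for
which $u_i\cdot d\notin[u_i\cdot e,u_i\cdot e'']$. Its normal bundle in $Y$ has
Chern roots $U_{i,\nu}|_d$, where $u_i\cdot e\le\nu\le u_i\cdot e''$ and
$\nu\ne u_i\cdot d$. Therefore
\[
\int_Y\omega=\sum_d\int_X\biggl(\omega\prod_i
 \frac{U_{i,u_i\cdot d}}{\prod_{\nu=u_i\cdot e}^{u_i\cdot e''}U_{i,\nu}}
 \biggr)\bigg|_d ,
\]
where common factors are cancelled before the substitution. The rational function
in parentheses equals
$(\alpha/\ov{\Delta}_{-d})(\beta/\Delta_d)\prod_sV_{s,v_s\cdot d}$.
Since $V_{s,v_s\cdot d}|_d=v_s$, this gives \eqref{eq:pairing}.
\end{proof}

\subsection{The Mirror Theorem}

In this subsection we keep the parameters $\mu_i$. Rational functions of $\hbar$
have coefficients in the field $\C(\lambda,\mu)$, and we identify them with their
expansions at $\hbar=\infty$. The following lemma is the only localization
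computation on stable maps that we need.

\begin{lemma}
\label{lem:cover}
Let $\sigma$ be a maximal cone, $j\in\sigma$ and $k\ge1$. Put
\[
d=k[C_{\sigma,j}],\qquad z=-u_j|_\sigma/k .
\]
Every $J_e|_\sigma$ is a rational function of $\hbar$. It is regular at $\hbar=z$
if $|e|<|d|$. The function $(J_d-I_d)|_\sigma$ is also regular at $\hbar=z$.
\end{lemma}

\begin{proof}
Let $e\ne0$, and let $[\sigma]$ be the equivariant class of the fixed point.
By \eqref{eq:J} and virtual localization \cite{gp},
\[
J_e|_\sigma=\sum_{\mathcal F}\int_{[\mathcal F]^\virt}
 \frac{\ev_1^*[\sigma]\,\Euler(\mV'_e)}
      {\hbar(\hbar-\psi)\,\Euler(N^\virt_{\mathcal F})}.
\]
The sum is over the fixed components $\mathcal F\subset\ov{M}_{0,1}(X,e)$ whose
marked point maps to $\sigma$. The bundle $N^\virt_{\mathcal F}$ is the moving
part of the virtual tangent bundle. Each summand is rational in $\hbar$, with
poles only at $0$ and at the weight of $\psi|_{\mathcal F}$.

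Every non-contracted component of a fixed stable map is a cover of an invariant
curve, totally ramified over its two fixed points \cite{kontsevich}. The weight of
$\psi$ is $0$ if the marked point lies on a contracted component. It is
$-u_i|_\sigma/m$ if the marked point lies on an $m$-fold cover of $C_{\sigma,i}$.
By (T3), it equals $z$ only if $i=j$ and $m=k$. This cannot happen for $|e|<|d|$.
For $e=d$ the cover uses the whole degree, and stability excludes any further
component. So the pole of $J_d|_\sigma$ at $z$ comes from a single fixed point.
It is the $k$-fold cover $\phi\colon(\Proj^1,x)\to(C_{\sigma,j},\sigma)$, which
has $k$ automorphisms.

The cotangent line at $x$ has weight $z$. If a line bundle $\mathcal L$ on
$\Proj^1$ has degree $m$ and weight $c$ at $x$, then the weights of
$H^\bullet(\mathcal L(-x))=H^0-H^1$ are the factors of
\begin{equation}
\label{eq:weights}
\prod_{\nu=1}^m(c+\nu z),
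\end{equation}
the inverted factors coming from $H^1$. The Euler sequence
$0\to\mO^r\to\bigoplus_i\mO(Z_i)\to TX\to0$ shows that the virtual tangent space
at $\phi$ is
\[
T_\sigma X+\sum_iH^\bullet\bigl(\phi^*\mO(Z_i)(-x)\bigr)
 -H^0\bigl(T\Proj^1(-x)\bigr).
\]
The Euler class of the first term cancels $\ev_1^*[\sigma]$.
By \eqref{eq:weights}, the weights of $\mV'_d$ and of the middle term are the
factors in the numerator and the denominator of \eqref{eq:I}, restricted to
$\sigma$ and evaluated at $\hbar=z$. By (T3) and (T4), the only one that vanishes
is $u_j|_\sigma+kz$. The last term has weights $0$ and $z$, and the two zero
weights cancel. No zero weight comes from an $H^1$, so the fixed point is reduced
and unobstructed. Its contribution is therefore
\[
\frac1k\cdot\frac{z}{\hbar(\hbar-z)}\cdot
 \Bigl[(u_j|_\sigma+k\hbar)\,I_d|_\sigma\Bigr]_{\hbar=z}.
\]
Since $u_j|_\sigma+k\hbar=k(\hbar-z)$, this function and $I_d|_\sigma$ have simple
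poles at $z$ with the same residue.
\end{proof}

Now assume that $c_1(X/\mV)$ is nef. Each non-zero $I_d$ is homogeneous of degree
$-\deg q^d\le0$. So the coefficient of $\hbar^{-m}$ in $I_d$ is a class of degree
at most $2m$, and we can write
\begin{equation}
\label{eq:asymptotics}
I=g\Bigl(1+\frac{F+\sum_a\delta^ap_a}{\hbar}+O(\hbar^{-2})\Bigr).
\end{equation}
Here $g,\delta^a\in\C[\![q]\!]$ have degree $0$, the series $F\in R[\![q]\!]$ has
degree $2$, and $g-1$, $\delta^a$, $F$ vanish at $q=0$. Let $\hat M$ and $\mE$ be
attached to this mirror transformation as in Lemma \ref{lem:lattice}.

\begin{theorem}[mirror theorem \cite{givental-toric,lly}]
\label{thm:mirror}
If $c_1(X/\mV)$ is nef, then $I=\hat M(g)=g\,e^{\tau/\hbar}J(\hq)$.
\end{theorem}

\begin{proof}
Put $J'=g\,e^{\tau/\hbar}J(\hq)\in\mE$ and $\epsilon=J'-I$.
By \eqref{eq:J} and \eqref{eq:asymptotics}, $\epsilon=O(\hbar^{-2})$.
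Suppose $\epsilon\neq0$. Choose a non-zero coefficient $\epsilon_d$ with $|d|$
minimal, and a maximal cone $\sigma$ such that $h=\epsilon_d|_\sigma\ne0$.
Note that $d\ne0$.

Let $B$ be a non-face. By Lemma \ref{lem:PF}, $A_B\epsilon=A_BJ'$, and this lies
in $\mE$. It has no terms of order less than $|d|$, and its $q^d$-coefficient is
$\prod_{i\in B}(u_i+(u_i\cdot d)\hbar)\,\epsilon_d$. So by Lemma
\ref{lem:lattice},
\begin{equation}
\label{eq:key}
h\prod_{i\in B}\bigl(u_i|_\sigma+(u_i\cdot d)\hbar\bigr)
\ \text{ is a polynomial in $\hbar$ for every non-face $B$.}
\end{equation}

By (T2), there is an $i\notin\sigma$ with $u_i\cdot d\ne0$. Take
$B=\sigma\cup\{i\}$ in \eqref{eq:key}. We find that $\hbar h$ is a rational
function with denominator
$\prod_{j\in\sigma}(u_j|_\sigma+(u_j\cdot d)\hbar)$. It is non-zero and vanishes
at infinity, so it has a pole. Thus $h$ has a pole at
\[
z=-u_j|_\sigma/k\qquad\text{for some $j\in\sigma$ with $k=u_j\cdot d\ne0$.}
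\]

Next take any $i\notin\sigma\cup\{j'\}$. By (T4),
$B=(\sigma\setminus\{j\})\cup\{i\}$ is a non-face, so the product in
\eqref{eq:key} must vanish at $z$. By (T3), the factors indexed by
$\sigma\setminus\{j\}$ do not vanish there. The remaining factor is
$(u_i\cdot d)\hbar$, so $u_i\cdot d=0$. By (T2) and (T4), $d$ is then a multiple
of $[C_{\sigma,j}]$. Pairing with $u_j$ gives $d=k[C_{\sigma,j}]$, and $k>0$
because $|d|>0$.

Finally, $J'_d-J_d$ is a combination of the $J_e$ with $|e|<|d|$, with
coefficients in $H[\hbar^{-1}]$. By Lemma \ref{lem:cover},
$h=(J'_d-J_d)|_\sigma+(J_d-I_d)|_\sigma$ is regular at $z$.
This is a contradiction.
\end{proof}

\subsection{Comparison with the Quantum $D$-module}

We set $\mu=0$ again. Both sides of Theorem \ref{thm:mirror} have coefficients in
non-localized equivariant cohomology, so the identity survives this
specialization. We can now prove Iritani's theorem.

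\begin{theorem}
\label{thm:main}
Let $X$ be a smooth projective toric variety and $\mV$ a sum of nef line bundles.
Then $FH^*_{T^2}$, with the generalized coordinates $(Q^*,P)$ and the frame
$\Phi_0$ of its zero fiber, is an abstract quantum $D$-module. Moreover:
\begin{enumerate}
\item The localization map $\Xi$ equals the abstract localization map.
\item The Floer pairing equals the abstract pairing. In the canonical frame it is
the Poincar\'e pairing:
$(\ov{\Phi_\can(\alpha)},\Phi_\can(\beta))=\pairV{\alpha}{\beta}$ for
$\alpha,\beta\in H$.
\item If $c_1(X/\mV)$ is nef, then $FH^*_{T^2}$ is isomorphic to the quantum
$D$-module of $(X,\mV)$, compatibly with $\Phi_0$ and with the normalization
vector. More precisely, there is a graded $R[\hbar][\![q]\!]$-linear isomorphism
$\Psi\colon FH^*_{T^2}\to E$ such that
\[
\Psi\,\hat{\Qp}_a=\hat\nabla_a\Psi,\qquad \Psi\Phi\equiv\id\pmod\fm,
\]
where $(\hq,\hat{\Qp})$ are given by \eqref{eq:coordinates} and
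\eqref{eq:asymptotics}. Its inverse is $\Phi_\can$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:frame}, we can apply Proposition \ref{prop:abstract}.
This gives the first assertion and (1). Together with Proposition
\ref{prop:pairing}, it shows that the two pairings agree. Since
$\Xi\Phi_\can=\id+O(\hbar^{-1})$, we have
\[
(\ov{\Phi_\can(\alpha)},\Phi_\can(\beta))=\pairV{\alpha}{\beta}+O(\hbar^{-1}).
\]
The left side contains no negative powers of $\hbar$, so (2) follows.

Suppose that $c_1(X/\mV)$ is nef. By Theorem \ref{thm:mirror}, $I$ lies in the
$D$-module $\mE$. The image of $\Xi$ is spanned over $R[\hbar][\![q]\!]$ by the
series $T_k(\partial)I$, so it is contained in $\mE$. Hence
$\Psi=\hat M^{-1}\Xi$ is a well-defined graded map to $E$. Modulo $\fm$, both
$\hat M$ and $\Xi\Phi$ are the identity. The same is then true of $\Psi\Phi$, so
$\Psi$ is an isomorphism. By \eqref{eq:hatM},
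\[
\Psi\,\Qp_a=\Bigl(\theta_aF+\sum_b(\theta_a\log\hq^b)\hat\nabla_b\Bigr)\Psi,
\]
which is equivalent to $\Psi\hat{\Qp}_a=\hat\nabla_a\Psi$. Finally,
$\Xi\Psi^{-1}=\hat M=\id+O(\hbar^{-1})$, so $\Psi^{-1}=\Phi_\can$.
\end{proof}

\section{Examples}

First let $X=\Proj^4$ and $\mV=\mO(5)$, so that $u_i=p-\mu_i$ and $v=5p-\lambda$.
The only non-face is $B=\{1,\dots,5\}$, and Lemma \ref{lem:PF} gives
\[
A_B=\prod_{i=1}^5(\partial-\mu_i)-q\prod_{\nu=1}^5(5\partial-\lambda+\nu\hbar).
\]
At the fixed point $p=\mu_i$, condition \eqref{eq:key} says that a lowest-order
difference in degree $d$ has denominator
$\hbar\prod_{j\ne i}(\mu_i-\mu_j+d\hbar)$. The four non-zero poles are excluded by
the $d$-fold covers of the four coordinate lines through this point.
At $\lambda=\mu=0$ we have
\[
I_1=120+770\,\frac{p}{\hbar}+575\,\frac{p^2}{\hbar^2}+O(\hbar^{-3}).
\]
The first two terms are absorbed by $g$ and $\delta$. Hence
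$J_1=575\,p^2/\hbar^2+O(\hbar^{-3})$, and we recover the
$\pairV{p}{575p^2}=2875$ lines on the quintic.

Next consider the example of \cite[Section 5]{iritani}. Here $X$ is the Hirzebruch
surface with rays
\[
x_1=(1,0),\quad x_2=(-1,-1),\quad x_3=(0,1),\quad x_4=(0,-1).
\]
At $\mu=0$ we have $u_1=u_2=p_1$, $u_3=p_2$ and $u_4=p_2-p_1$, and we take
$c_1(\mV)=2p_2$. The equations $x_1+x_2=x_4$ and $x_3+x_4=0$ give
\begin{align*}
P_1^2\,\Delta&=(P_2-P_1+\hbar)\,\Delta_{(1,0)},\\
P_2(P_2-P_1)\,\Delta&=(2P_2-\lambda)(2P_2-\lambda-\hbar)\,\Delta_{(0,1)} .
\end{align*}
The invariant curves have classes $(1,0)$, $(0,1)$ and $(1,1)$, so Lemma
\ref{lem:cover} is needed only in degrees $(k,0)$, $(0,k)$ and $(k,k)$. In every
other degree \eqref{eq:key} is enough. For example, let $d=(1,2)$ and
$\sigma=\{1,3\}$. The non-faces $\{1,2\}$ and $\{3,4\}$ show that
$\hbar(u_1|_\sigma+\hbar)h$ and $\hbar(u_3|_\sigma+2\hbar)h$ are polynomials.
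The factors $u_1|_\sigma+\hbar$ and $u_3|_\sigma+2\hbar$ are coprime, so $\hbar h$
is a polynomial, and $h=0$.

\end{document}
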